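\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\prin}{\mathrm{prin}}

\begin{document}

\title{Partitioning the spectrum of an elliptic system:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a self-adjoint elliptic pseudodifferential system of positive
order on a closed manifold, and suppose that its principal symbol has no
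multiple eigenvalues. Capoferri and Vassiliev proved that the spectrum of $A$
splits, with superpolynomial accuracy and with the correct multiplicities,
into series labelled by the eigenvalues of the principal symbol. We give a
short proof of their theorem. An explicit almost-involution intertwines the
two eigenvalue problems, and a count of Fredholm indices then matches the
eigenvalues one by one. The proof also identifies the shift between the two
enumerations.

\medskip

{\bf 2020 MSC classes: } primary 35P20; secondary 47A53, 58J40, 58J50.
\end{abstract}

\tableofcontents

\section{Statement of the problem}
\label{sec:problem}

We work with columns of complex-valued half-densities on a closed connected
manifold $M$, $\dim M=d\ge2$. The $L^2$ inner product and norm are written
$\langle\,\cdot\,,\,\cdot\,\rangle$ and $\|\cdot\|$, and the Hilbert--Schmidt
norm is written $\|\cdot\|_\HS$. The class $\Psi^s$ consists of classical
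matrix pseudodifferential operators of order $s$, the size of the matrices
being clear from the context. We write $B_\prin$ for the principal symbol of
$B$, and $B\equiv C$ when $B-C\in\Psi^{-\infty}$.

Fix a real $s>0$ and a self-adjoint elliptic $m\times m$ operator
$A\in\Psi^s$ such that $A_\prin$ has simple eigenvalues
\[
h^{(-m^-)}<\dots<h^{(-1)}<0<h^{(1)}<\dots<h^{(m^+)}
\]
on $T^*M\setminus\{0\}$. Let $P^{(j)}$ be the eigenprojection belonging to
$h^{(j)}$. The problem is formulated in terms of \emph{pseudodifferential
projections}, that is, operators $P_j\in\Psi^0$ with $(P_j)_\prin=P^{(j)}$ and
\begin{equation}
\label{eq:projections}
P_j^*\equiv P_j,\qquad
P_jP_l\equiv\delta_{jl}P_j,\qquad
\sum_jP_j\equiv\Id,\qquad
AP_j\equiv P_jA.
\end{equation}
Such operators exist \cite[Theorem~2.2]{part1}. We fix any choice of them and
use nothing about them beyond these defining properties.

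Passing from $A$ to $-A$ exchanges the positive and negative spectra, so we
consider only the former and suppose that $m^+\ge1$. Following \cite{part2},
put
\begin{equation}
\label{eq:Aj}
A_j:=A-2\sum_{\substack{1\le l\le m^+\\ l\ne j}}P_l^*AP_l,
\qquad j=1,\dots,m^+.
\end{equation}
The eigenvalues of $(A_j)_\prin$ are $h^{(j)}$ and $-|h^{(l)}|$, $l\ne j$.
Thus $A_j$ is elliptic and self-adjoint, and its positive spectrum is the
natural candidate for the series generated by $h^{(j)}$. Let
\[
0<\lambda_1\le\lambda_2\le\dots\to+\infty
\qquad\text{and}\qquad
0<\mu_1\le\mu_2\le\dots\to+\infty
\]
list, with multiplicity, the positive eigenvalues of $A$ and those of
$A_1,\dots,A_{m^+}$ taken together. The central result of Capoferri and
Vassiliev \cite[Theorem~2.3]{part2} is that every $\alpha>0$ admits an integer
$r_\alpha$ with
\begin{equation}
\label{eq:CV}
\lambda_k=\mu_{k+r_\alpha}+O(k^{-\alpha})\quad\text{as}\quad k\to+\infty.
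\end{equation}
The difficulty in \eqref{eq:CV} lies in the enumeration: eigenvalues may form
large clusters, and none may be lost or counted twice.

\begin{remark}
Three earlier lines of argument are closely related to ours.
\begin{enumerate}
\item
The proof of \eqref{eq:CV} in \cite[Section~3]{part2} first turns
eigenfunctions of each problem into quasimodes of the other. It then cuts the
half-line into shrinking intervals whose endpoints stay away from all the
spectra, and compares the numbers of eigenvalues in each interval by two
separate arguments, one of which needs a quantitative orthonormalisation
procedure. It relies on the Weyl law for non-semibounded systems and on the
semidefiniteness of $P_j^*AP_j$ modulo $\Psi^{-\infty}$
\cite[Theorem~2.5]{part1}. The same strategy underlies the spectral results
of \cite{diagonalization}.

\item
If two self-adjoint elliptic operators of positive order are bounded below and
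differ by a smoothing operator, then their $k$th eigenvalues differ by
$O(k^{-\infty})$. A variational proof is given by Girouard, Parnovski,
Polterovich and Sher \cite[Lemma~2.1]{GPPS}. This result does not apply
directly here: for $m^+\ge2$ the operators $A_j$ are not semibounded, and
$A-A_j$ has order $s$.

\item
The idea of comparing eigenvalues by means of an approximate similarity goes
back at least to Rozenblum \cite{rozenblum}, who applied it to operators on
the circle. Theorem~\ref{thm:comparison} below is an instance of this
principle, for which we claim no priority.
\end{enumerate}
\end{remark}

This leaves two questions.

\medskip

\textbf{Question 1\ }
Can the eigenvalues be matched individually, without locating gaps in the
spectrum and without constructing quasimodes?

\medskip

\textbf{Question 2\ }
What is the integer $r_\alpha$?

\medskip

We answer both by a single argument, which uses none of the results of
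\cite{part2}.

\section{Main results}
\label{sec:results}

We prove two theorems. The first is \eqref{eq:CV}, with one shift serving for
all $\alpha$.

\begin{theorem}
\label{thm:main}
There is an integer $r$, given by formula \eqref{eq:shift}, such that
\begin{equation}
\label{eq:main}
\lambda_k=\mu_{k+r}+O(k^{-\infty})\quad\text{as}\quad k\to+\infty.
\end{equation}
\end{theorem}

In particular, $\lambda_k$ lies within $O(k^{-\infty})$ of the union of the
positive spectra of the $A_j$. Conversely, the $k$th positive eigenvalue of
$A_j$ equals $\mu_{k'}$ for some $k'\ge k$, so it lies within $O(k^{-\infty})$
of the positive spectrum of $A$. These two consequences are
\cite[Theorems~2.1 and~2.2]{part2}. The results of \cite{part2} on propagators
do not depend on \eqref{eq:CV}, and we do not discuss them.

The second theorem is the tool by which we obtain the first. For a
self-adjoint operator $X$ and an interval $I$, let $E_X(I)$ be the
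corresponding spectral projection, and let $\theta(X):=E_X((0,+\infty))$. Our
convention for the index is $\ind=\dim\ker-\dim\operatorname{coker}$.

\begin{theorem}
\label{thm:comparison}
Let $X,Y\in\Psi^s$, $s>0$, be self-adjoint elliptic operators of the same
matrix size, each with infinitely many positive eigenvalues. List these with
multiplicity as $x_1\le x_2\le\dots$ and $y_1\le y_2\le\dots$ respectively.
Suppose that
\[
YW\equiv WX
\]
for some elliptic $W\in\Psi^0$. Then the operator
\[
W_+:=\theta(Y)\,W\,\theta(X):\ \ran\theta(X)\to\ran\theta(Y)
\]
is Fredholm, and with $\rho:=-\ind W_+$ we have
\begin{equation}
\label{eq:comparison}
x_k=y_{k+\rho}+O(k^{-\infty})\quad\text{as}\quad k\to+\infty.
\end{equation}
\end{theorem}

Besides the algebra of pseudodifferential operators and the basic properties
of the Fredholm index, the proofs use only the following textbook facts, see
\cite{shubin,taylor}.
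\begin{enumerate}[(a)]
\item
A symmetric elliptic $X\in\Psi^s$, $s>0$, is self-adjoint on the Sobolev space
$H^s$. It has discrete spectrum and an orthonormal basis of smooth
eigenfunctions, and $(X+i)^{-n}:L^2\to H^{ns}$ is bounded for every natural
$n$.
\item
If, in addition, $X_\prin$ is negative definite, then $X$ is bounded above
(G\aa rding's inequality).
\item
Smoothing operators are Hilbert--Schmidt in $L^2$, and so is the embedding
$H^t\to L^2$ for $t>d/2$.
\item
An elliptic operator of order zero is Fredholm in $L^2$, that is, invertible
modulo compact operators.
\end{enumerate}

Section~\ref{sec:comparison} contains the proof of
Theorem~\ref{thm:comparison}. In Section~\ref{sec:partition} we write down
operators $X$, $Y$ and $W$ for which it yields Theorem~\ref{thm:main}.

\section{Spectral analysis: matching the eigenvalues}
\label{sec:comparison}

In this section $X$, $Y$ and $W$ are as in Theorem~\ref{thm:comparison}, and
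\[
S:=YW-WX\in\Psi^{-\infty}.
\]

\subsection{A preparatory lemma}

The following is the Hilbert--Schmidt form of the $\sin\Theta$ estimate of
Davis and Kahan \cite{DK}.

\begin{lemma}
\label{lem:separation}
Let $I$ and $J$ be intervals and let $\delta>0$. Suppose that $|y-x|\ge\delta$
for all eigenvalues $x\in I$ of $X$ and $y\in J$ of $Y$. Then
\[
\|E_Y(J)\,W\,E_X(I)\|_\HS\le\delta^{-1}\|S\,E_X(I)\|_\HS<+\infty.
\]
\end{lemma}

\begin{proof}
If $Xu=xu$ and $Yv=yv$, then $\langle v,Su\rangle=(y-x)\langle v,Wu\rangle$.
For $x\in I$ and $y\in J$ this gives
$|\langle v,Wu\rangle|^2\le\delta^{-2}|\langle v,Su\rangle|^2$. Sum over
orthonormal eigenbases of $\ran E_X(I)$ and $\ran E_Y(J)$, and recall that $S$
is Hilbert--Schmidt by (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

We imitate the dimension count behind Weyl's inequalities for Hermitian
matrices, with the index in place of a difference of dimensions.

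\medskip

\textbf{Step 1: $W_+$ is Fredholm.}
Write $W$ as a $2\times2$ block operator, splitting the source into the
positive and nonpositive spectral subspaces of $X$, and the target into those
of $Y$. Lemma~\ref{lem:separation} with $\delta=\min(x_1,y_1)$ shows that both
off-diagonal blocks are compact. Since $W$ is Fredholm by (d), so is its
block-diagonal part, and hence so is the block $W_+$.

\medskip

\textbf{Step 2: a test function.}
Choose orthonormal eigenfunctions $u_k$ of $X$ and $v_k$ of $Y$ with
eigenvalues $x_k$ and $y_k$. Let $U_k$ be the closed span of
$u_k,u_{k+1},\dots$, and let $V_k$ be that of $v_k,v_{k+1},\dots$. For
$k>|\rho|$ consider the composition
\[
U_k\xrightarrow{\ \text{inclusion}\ }U_1
\xrightarrow{\ W_+\ }V_1
\xrightarrow{\ \text{orthogonal projection}\ }V_{k+\rho+1}.
\]
Its index is
\[
-(k-1)-\rho+(k+\rho)=1,
\]
so its kernel contains a unit vector $w_k$. In other words, $w_k\in U_k$ and
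$Ww_k\perp V_{k+\rho+1}$. The orthogonal complement of $V_{k+\rho+1}$ in $L^2$
is spanned by $v_1,\dots,v_{k+\rho}$ and the eigenfunctions of $Y$ with
nonpositive eigenvalues. Therefore
\begin{equation}
\label{eq:test}
w_k\in\ran E_X([x_k,+\infty)),
\qquad
Ww_k\in\ran E_Y((-\infty,y_{k+\rho}]).
\end{equation}

By (d) we can write $\Id=QW+K$ with $Q$ bounded and $K$ compact. The unit
vectors $w_k\in U_k$ tend to zero weakly, so $\|Kw_k\|\to0$. Hence, for all
large $k$,
\begin{equation}
\label{eq:lower}
1\le2\|Q\|\,\|Ww_k\|.
\end{equation}

\medskip

\textbf{Step 3: a one-sided bound.}
Let $N$ be a natural number, and suppose that $\delta:=x_k-y_{k+\rho}$ is
positive. Applying Lemma~\ref{lem:separation} to the two intervals in
\eqref{eq:test}, we find
\[
\delta\,\|Ww_k\|
\le\|S\,E_X([x_k,+\infty))\|_\HS
\le x_k^{-N}\|SX^N\|_\HS.
\]
The second inequality holds because $Su_l=x_l^{-N}SX^Nu_l$ for every $l$, and
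the last norm is finite because $SX^N$ is smoothing. Together with
\eqref{eq:lower} this gives, for all large $k$,
\begin{equation}
\label{eq:onesided}
x_k-y_{k+\rho}\le2\|Q\|\,\|SX^N\|_\HS\;x_k^{-N}.
\end{equation}
This inequality is trivially true when $\delta\le0$ as well.

To pass from powers of $x_k$ to powers of $k$, fix a natural $n>d/(2s)$. By
(a) and (c),
\[
k\,(1+x_k^2)^{-n}\le\sum_{l=1}^k(1+x_l^2)^{-n}
\le\|(X+i)^{-n}\|_\HS^2<+\infty.
\]
Thus $x_k\ge c\,k^{1/(2n)}$ for some $c>0$. As $N$ in \eqref{eq:onesided} is
arbitrary,
\begin{equation}
\label{eq:half}
\max(x_k-y_{k+\rho},\,0)=O(k^{-\infty}).
\end{equation}

\medskip

\textbf{Step 4: symmetry.}
Taking adjoints gives $XW^*\equiv W^*Y$, so the triple $(Y,X,W^*)$ also
satisfies the hypotheses of the theorem. For this triple the role of $W_+$ is
played by $(W_+)^*$, which has the opposite index. Hence \eqref{eq:half}
becomes
\[
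\max(y_k-x_{k-\rho},\,0)=O(k^{-\infty}).
\]
Replacing $k$ by $k+\rho$ and combining the result with \eqref{eq:half}, we
obtain \eqref{eq:comparison}. \qed

\section{Partitioning the spectrum}
\label{sec:partition}

On the range of $P_l$, $l>0$, exactly one of the operators $A_1,\dots,A_{m^+}$
acts as $A$ and the others act as $-A$, modulo smoothing. Our intertwiner
moves the plus sign to the first position, for every $l$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend \eqref{eq:Aj} to $j=0$ by putting
\[
A_0:=A-2\sum_{l=1}^{m^+}P_l^*AP_l.
\]
This operator is symmetric and its principal symbol
$-\sum_l|h^{(l)}|P^{(l)}$ is negative definite. By (a) and (b) it has only a
finite number $n_0$ of positive eigenvalues, counted with multiplicity.

Consider the self-adjoint elliptic operators
\[
X:=\diag(A,A_0,\dots,A_0),\qquad Y:=\diag(A_1,A_2,\dots,A_{m^+}),
\]
each with $m^+$ diagonal blocks. The positive eigenvalues of $Y$ are the
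$\mu_k$. Those of $X$ are the $\lambda_k$ together with $q:=(m^+-1)n_0$
additional ones. So, in the notation of Theorem~\ref{thm:comparison},
\begin{equation}
\label{eq:identification}
y_k=\mu_k\quad\text{and}\quad x_{k+q}=\lambda_k
\qquad\text{for all large }k.
\end{equation}

We need some constant $m^+\times m^+$ matrices. Let $\mathbf 1$ be the
identity. For $l=1,\dots,m^+$, let $D_l$ be the diagonal matrix with $+1$ in
position $l$ and $-1$ in the other diagonal positions, and let $\tau_l$ be the
permutation matrix exchanging positions $1$ and $l$, with $\tau_1=\mathbf 1$.
Then
\begin{equation}
\label{eq:matrices}
\tau_l^2=\mathbf 1,\qquad D_l\tau_l=\tau_lD_1.
\end{equation}
Write $T\otimes B$ for the block operator with entries $T_{jj'}B$. By
\eqref{eq:projections} we have $P_l^*AP_l\equiv AP_l$ and
$A\equiv\sum_lAP_l$, whence
\[
X\equiv\sum_{l<0}\mathbf 1\otimes AP_l+\sum_{l>0}D_1\otimes AP_l,
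\qquad
Y\equiv\sum_{l<0}\mathbf 1\otimes AP_l+\sum_{l>0}D_l\otimes AP_l.
\]
Now put
\[
W:=\sum_{l<0}\mathbf 1\otimes P_l+\sum_{l>0}\tau_l\otimes P_l\ \in\Psi^0.
\]
By \eqref{eq:projections}, such sums multiply term by term modulo
$\Psi^{-\infty}$. Therefore \eqref{eq:matrices} gives
\[
W^2\equiv\Id,\qquad YW\equiv WX.
\]
The first relation shows that $W$ is elliptic, so
Theorem~\ref{thm:comparison} applies. In view of \eqref{eq:identification}, it
yields \eqref{eq:main} with
\begin{equation}
\label{eq:shift}
r=(m^+-1)\,n_0-\ind W_+.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}
For $\alpha>1$ at most one integer $r_\alpha$ can satisfy \eqref{eq:CV}.
Indeed, two such integers differing by $p\ge1$ would make the differences
$\mu_{k+p}-\mu_k$ summable, which contradicts $\mu_k\to+\infty$. Hence
\eqref{eq:shift} answers Question~2. The same observation shows that the
existence of a single shift is already implicit in \eqref{eq:CV}; what our
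proof adds to the statement is the formula for it. The appearance of
$\ind W_+$ agrees with the known relation between Toeplitz indices and
spectral flow, see \cite[Proposition~3.9]{lesch}, although we have not used
that relation.
\end{remark}

\end{document}
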